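\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\db}{\bar\partial}
\newcommand{\tM}{\widetilde M}
\newcommand{\dg}{\dim_\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\C}{\mathbb C}

\title[$L^2$--Riemann--Roch inequalities and K\"ahler ends]
{$L^2$--Riemann--Roch inequalities for coverings of manifolds with complete K\"ahler ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Todor, Chiose and Marinescu bounded from below the von Neumann dimension of the space of $L^2$ holomorphic $n$--forms with values in high powers of a line bundle on a Galois covering of a complete manifold. Their bundle is uniformly positive outside a compact set. We prove the same inequality for bundles which are only semipositive outside a compact set, over any manifold with a complete metric which is K\"ahler outside a compact set. This contains their theorem, and neither hypothesis can be omitted. When the manifold has a Zariski open subset with a complete K\"ahler metric, we find the exact local growth of these spaces, for every smooth metric on the bundle and every covering.
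\end{abstract}

\maketitle
\tableofcontents

Let $M$ be a connected complex manifold of dimension $n$ and let $(E,h)$ be a holomorphic line bundle with a smooth hermitian metric and Chern form $\theta=\frac{i}{2\pi}\mathbf c(E,h)$. Let $M(q)$ be the set where $\theta$ is non--degenerate with exactly $q$ negative eigenvalues, and put $M(\leqslant1)=M(0)\cup M(1)$. For a connected covering $p:\tM\to M$ we consider the space $H^{n,0}_{(2)}(\tM,E^k)$ of square integrable holomorphic $n$--forms with values in $p^*E^k$. It does not depend on a metric on $M$. If the covering is Galois with group $\Gamma$, this space has a von Neumann dimension.

\begin{problem}
How little positivity at infinity is needed for the inequality
\[
\liminf_{k\to\infty}k^{-n}\dg H^{n,0}_{(2)}(\tM,E^k)\geqslant\frac1{n!}\int_{M(\leqslant1)}\theta^n,\tag{$*$}
\]
and which quantity gives the exact growth?
\end{problem}

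For compact $M$ and trivial $\Gamma$, $(*)$ is Demailly's Morse inequality \cite{De2}, which followed Siu's solution \cite{Si} of the Grauert--Riemenschneider conjecture. Nadel and Tsuji \cite{NT} treated complete K\"ahler manifolds of negative Ricci curvature. The main theorem of Todor, Chiose and Marinescu \cite[Theorem 2.1]{TCM} gives $(*)$ when $\theta\geqslant C_0\omega$ outside a compact set, where $C_0>0$ and $\omega$ is a complete hermitian metric with bounded torsion. They deduce $(*)$ for hyperconcave $M$ and $\theta\geqslant0$ outside a compact set; there a strictly plurisubharmonic function near infinity restores uniform positivity. Later work deals with pseudoconvex domains and weakly $1$--complete manifolds, the bundle being positive outside a compact set \cite{MTC}, \cite[Chapter 3]{MM1}, with metrics having algebraic singularities on a compact set \cite{CMW}, and with higher degrees \cite{LSW}. The transcendental inequalities obtained recently in \cite{To}, \cite{LMMQ} concern compact manifolds.

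The non--compact results just quoted rest on the \emph{fundamental estimate}, a spectral gap at infinity for the laplacian on $(n,1)$--forms. Semipositivity gives no such gap. For the trivial bundle on the product of a disc and a compact curve there are even infinitely many independent $L^2$ harmonic $(2,1)$--forms. Our main result, Theorem~\ref{main}, is that nevertheless
\begin{quote}
\emph{$(*)$ holds whenever $\theta\geqslant0$ outside a compact set and $M$ has a complete hermitian metric which is K\"ahler outside a compact set.}
\end{quote}
No relation between $\theta$ and the metric is required. Both theorems of \cite{TCM} mentioned above are special cases; in the first one, $\theta$ itself is a complete K\"ahler metric near infinity.

The second part of the Problem has to be understood locally, since already on the disc the trivial bundle has infinitely many sections. Let $\beta_k=\sum_j|s_j|^2dV$ be the Bergman measure, where $(s_j)$ is an orthonormal basis of $H^{n,0}_{(2)}(\tM,E^k)$. For a Galois covering it descends to $M$, where its total mass is the $\Gamma$--dimension. Let $P$ be the largest $\theta$--plurisubharmonic function $\leqslant0$ on $M$ and let $D=\{P=0\}$. Theorem~\ref{exact} says that
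\[
k^{-n}\beta_k\longrightarrow\frac1{n!}\,p^*(\mathbf 1_D\,\theta^n)
\]
for every $h$ and every covering, provided that a Zariski open subset of $M$ has a complete K\"ahler metric. This includes Zariski open subsets of Moishezon manifolds, for which the question is raised in \cite{TCM}. For projective $M$ and the trivial covering this limit was found by Berman \cite{Be2}. If $M$ is complete K\"ahler and $\theta\geqslant0$ everywhere, so that $D=M$, it follows from the expansion of Hsiao and Marinescu \cite{HM}; see \cite{MM2} for positive bundles on coverings. We do not prove that the limit exists when $M$ is only assumed K\"ahler near infinity.

The paper is arranged as follows. In \S1 we count forms of low energy by means of Berman's local Morse inequalities. In \S2 we attach plurisubharmonic potentials to sequences of almost holomorphic sections. These potentials replace the spectral gap in \S3, where the main theorem is proved. The exact asymptotics is the subject of \S4. In \S5 we list some new cases and show that both hypotheses of the main theorem are needed. In \S6 we deduce a Siu--Demailly criterion and a weak Lefschetz theorem.

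\section{Counting forms of low energy}

We put $dd^c=\frac i{2\pi}\partial\db$. In a local frame $h=e^{-\phi}$ and $\theta=dd^c\phi$. For a function $g$ we write $\theta_g=\theta+dd^cg$. If $g$ is smooth and $R$ is a Borel set, $I^q(R,g)$ denotes the integral of $|\theta_g^n|/n!$ over the part of $R$ where $\theta_g$ is non--degenerate with exactly $q$ negative eigenvalues, and $I^q(R)=I^q(R,0)$.

Fix a complete hermitian metric $\omega$ on $M$. We use the same letters for bundles and metrics on $M$ and for their lifts. For a form $u$ on $\tM$ with values in $E^k\otimes F$, where $F$ is a hermitian holomorphic vector bundle on $M$, we set
\[
\|u\|^2_{R,g}=\int_{p^{-1}R}|u|^2e^{-kg\circ p}\,dV .
\]
We omit $R$ if $R=M$ and $g$ if $g=0$. Let $Q(u)=\|\db u\|^2+\|\db^*u\|^2$ be the quadratic form of the laplacian $\Delta''_k$. The lifted metric is complete, so smooth compactly supported forms are dense in $\Dom Q$ \cite{AV}. Constants $C$ may change from line to line, but they never depend on $k$ or on the form being estimated.

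\begin{proposition}[Berman]\label{local}
Let $0\leqslant\lambda_k=o(k)$. Let $e^q_k$ be the trace on the diagonal of the kernel of the spectral projection of $\Delta''_k$ for $[0,\lambda_k]$, on $(0,q)$--forms on $\tM$ with values in $E^k\otimes F$. Then $k^{-n}e_k^q$ is locally uniformly bounded, and at every point
\[
\limsup_k k^{-n}e_k^q\,dV\leqslant\frac{\rk F}{n!}\,p^*\big(\mathbf 1_{M(q)}|\theta^n|\big).
\]
\end{proposition}

This is \cite[Proposition 5.1]{Be1}; see \cite[\S3]{LSW} for non--compact manifolds. The proof is local. After dilation of a small ball by $\sqrt k$, elliptic estimates show that normalized forms from the spectral space subconverge to $L^2$ harmonic forms of the constant curvature model on $\C^n$. In this limit $F$ is flat and contributes only its rank.

In the rest of this section the covering is Galois with group $\Gamma$. We use the elementary properties of $\Gamma$--modules \cite{At}, \cite{Sh}. The codimension of a submodule is the $\Gamma$--dimension of its orthogonal complement. It is subadditive under intersections and does not increase under inverse images by bounded $\Gamma$--morphisms. We say that an inequality holds \emph{off $d$ dimensions} if there is a submodule of $L^2$ of codimension at most $d$ such that the inequality holds for all its elements which lie in the domains of the operators involved.

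\begin{lemma}\label{count}
Let $0<\lambda_k=o(k)$.

{\rm(a)} Let $g$ be smooth and bounded and let $R\Subset M$ be a Borel set. Off $k^n(4\rk F\cdot I^0(R,g)+o(1))$ dimensions, sections $v$ of $E^k\otimes F$ satisfy
\begin{equation}\label{c0}
\|v\|^2_{R,g}\leqslant\tfrac12\|v\|_g^2+2\lambda_k^{-1}\|\db v\|_g^2 .
\end{equation}

{\rm(b)} Let $\chi\in\mathcal C_c^\infty(M)$ and $\ve>0$. For large $k$, off $k^n(I^1(M)+\ve)$ dimensions, $(n,1)$--forms $u$ with values in $E^k$ satisfy $\lambda_k\|\chi u\|^2\leqslant C\,Q(\chi u)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection of Proposition~\ref{local} and let $0<\eta<1$. The positive operator $\Pi\mathbf 1_R\Pi$ has $\Gamma$--trace $\int_Re^q_k\,dV\leqslant k^n(\rk F\cdot I^q(R)+o(1))$, by Fatou's lemma. Its spectral space for $[0,\eta^2]$ has codimension at most $\eta^{-2}$ times this trace. On this space
\[
\|u\|_R\leqslant\|\Pi u\|_R+\|u-\Pi u\|\leqslant\eta\|u\|+\lambda_k^{-1/2}Q(u)^{1/2}.
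\]
For (a) take $q=0$, $\eta=1/2$ and the metric $he^{-g}$. For (b) take $q=1$, $F=K_M$, $R=\operatorname{supp}\chi$ and $\eta$ close to $1$, and apply the inequality to $\chi u$.
\end{proof}

\begin{lemma}\label{quasi}
Let $\Omega\Subset M$ be open. There are numbers $\mu_k\to\infty$ with $\mu_k=o(k)$, independent of the covering, and $\Gamma$--modules $S_k\subset\Dom\db$ of $(n,0)$--forms with values in $E^k$, supported over $\Omega$, such that
\[
k^n(I^0(\Omega)-o(1))\leqslant\dg S_k<\infty,\qquad\|\db s\|^2\leqslant\mu_k\|s\|^2\quad(s\in S_k).
\]
\end{lemma}

\begin{proof}
Let $V\Subset\Omega$ be a finite union of coordinate balls with disjoint closures and let $\mu>0$. By Demailly's formula \cite[Theorem 3.14]{De2}, the Dirichlet problem for $\Delta''_k$ on $V$ has at least $k^n(I^0(V)-o(1))$ eigenvalues below $\mu k$. The covering is trivial over $V$. So we may extend the eigenforms by zero and tensor their span with $\ell^2(\Gamma)$. Now let $\mu\to0$ and $I^0(V)\to I^0(\Omega)$ slowly enough as $k\to\infty$.
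\end{proof}

Let $\Pi_\delta$ be the spectral projection of $\Delta''_k$ for $[0,\delta]$ on $(n,0)$--forms. Thus $\Pi_0$ projects onto $H^{n,0}_{(2)}(\tM,E^k)$.

\begin{lemma}\label{correct}
Let $\delta,\Lambda>0$. Suppose that, off $d$ dimensions, $(n,1)$--forms satisfy $\Lambda\|u\|_\Omega^2\leqslant Q(u)+\delta\|u\|^2$. Then there is a submodule $S'\subset S_k$ with $\dg S'\geqslant\dg S_k-d$ on which
\[
\|s-\Pi_\delta s\|^2\leqslant2\mu_k\Lambda^{-1}\|s\|^2 .
\]
\end{lemma}

\begin{proof}
For $s\in S_k$ put $s'=s-\Pi_\delta s$ and $u=\db(\Delta''_k)^{-1}s'$. Then $\db u=0$, $\db^*u=s'$ and $\delta\|u\|^2\leqslant\|s'\|^2$. The map $s\mapsto u$ is a bounded $\Gamma$--morphism. Let $S'$ be the inverse image of the submodule given by the hypothesis. For $s\in S'$ we have $\Lambda\|u\|^2_\Omega\leqslant2\|s'\|^2$, hence
\[
\|s'\|^2=(\db^*u,s)=(u,\db s)\leqslant\|u\|_\Omega\|\db s\|\leqslant(2\mu_k/\Lambda)^{1/2}\|s'\|\,\|s\|.\qedhere
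\]
\end{proof}

\section{Potentials attached to almost holomorphic sections}

A function $w$ is $\theta$--plurisubharmonic ($\theta$--psh) if $w+\phi$ is psh for every local weight $\phi$. We allow $w\equiv-\infty$ on a component. For $X\subset M$ open and $g$ smooth, let $P_X(g)$ be the supremum of all $\theta$--psh functions $w\leqslant g$ on $X$. It is $\theta$--psh, because its upper regularization is again $\leqslant g$. The \emph{contact set} $D_X(g)=\{P_X(g)=g\}$ is closed in $X$. With the notation of the introduction, $P=P_M(0)$ and $D=D_M(0)$.

In a chart, $B(x,r)$ is a euclidean ball and $|W|$ is the Lebesgue measure of $W$. Our charts contain $\overline{B(0,2)}$, and all bundles are trivialized on them.

\begin{lemma}\label{contact}
Let $w\leqslant g$ be $\theta$--psh. If $x\in\{w=g\}$ is a point of density of this set, then $r^{-2}(w-g)(x+rz)\to0$ in $L^1_{\rm loc}(\C^n)$ as $r\to0$. The absolutely continuous part of $\theta_w$ equals $\theta_g$ almost everywhere on $\{w=g\}$.
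\end{lemma}

\begin{proof}
The rescaled functions $f_r$ are $\leqslant0$, vanish at $0$, and become psh after adding a fixed multiple of $|z|^2$. So they are relatively compact in $L^1_{\rm loc}$. They tend to $0$ locally in measure, hence in $L^1_{\rm loc}$. Therefore $dd^cf_r\to0$ weakly. By Lebesgue's differentiation theorem, for almost every $x$ the limit of $dd^cf_r$ is the density of $dd^c(w-g)$ at $x$.
\end{proof}

\begin{lemma}\label{growth}
For $k$ in an infinite set, let $v_k$ be a section of $E^k\otimes F$ on a covering of $M$, which may depend on $k$, with
\begin{equation}\label{bounds}
\|v_k\|_{X,g}\leqslant1,\qquad\|\db v_k\|_X^2\leqslant\ve_k .
\end{equation}
Assume one of the following:
\begin{itemize}
\item[(a)] $\ve_k=1$, and $\theta\geqslant0$, $g\geqslant0$ on $X$;
\item[(b)] $k^{-1}\log\ve_k\to-\infty$, the value $\ve_k=0$ being allowed.
\end{itemize}
Then the function
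\[
w(x)=\inf_{U}\ \limsup_k\ k^{-1}\log\big(\|v_k\|_U^2+\ve_k\big),
\]
where $U$ runs over the neighbourhoods of $x$, is $\theta$--psh on $X$ and $w\leqslant P_X(g)$. For compact $L\subset X$,
\begin{equation}\label{hartogs}
\limsup_k k^{-1}\log\|v_k\|^2_{L,g}\leqslant\max_L(w-g).
\end{equation}
If $L\cap D_X(g)=\emptyset$, there is $\gamma>0$ such that, for large $k$, all sections satisfying \eqref{bounds} have $\|v_k\|^2_{L,g}\leqslant e^{-\gamma k}$.
\end{lemma}

\begin{proof}
By its definition $w$ is upper semicontinuous and $w\leqslant g$. We get \eqref{hartogs} by covering $L$ with finitely many small neighbourhoods.

Let $B\Subset X$ be a coordinate ball. Solving $\db$ for each component on each sheet over $B$, we write $v_k=f_k+\rho_k$ with $f_k$ holomorphic. In case (a), H\"ormander's estimate with the weight $k\phi+|z|^2$ gives
\begin{equation}\label{split}
\|\rho_k\|_B^2\leqslant C\|\db v_k\|^2_B .
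\end{equation}
In case (b) the unweighted estimate gives $\|\rho_k\|^2_B\leqslant e^{Ck}\ve_k$. Let $|f_k|_0^2$ be the sum of the squared moduli of all components of $f_k$ on all sheets. The functions $k^{-1}\log|f_k|_0^2$ are psh on $B$ and locally uniformly bounded above. Let $\psi$ be the upper regularization of their upper limit. The mean value inequality and Hartogs' lemma give
\[
\inf_U\ \limsup_k\ k^{-1}\log\|f_k\|_U^2=\psi(x)-\phi(x).
\]
So $w+\phi=\max(\psi,\phi)$ in case (a) and $w+\phi=\psi$ in case (b). Both functions are psh.

For the last assertion take $0<\gamma<-\max_L(P_X(g)-g)$. A sequence of counterexamples would contradict \eqref{hartogs}.
\end{proof}

\begin{lemma}\label{lelong}
Fix a compact set $L\subset M$ and a chart. There is $C$ such that every $\theta$--psh function $w\leqslant0$ on $M$ with $\max_Lw=0$ satisfies $\sup_{B(x,r)}w\geqslant-C\log(1/r)$ for $|x|\leqslant1$ and $r\leqslant1/2$.
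\end{lemma}

\begin{proof}
Since $M$ is connected, these functions are bounded in $L^1_{\rm loc}(M)$. Hence $\sup_{B(x,r)}(w+\phi)$ is uniformly bounded for $r=1/2$ and $r=1$. It is a convex function of $\log r$.
\end{proof}

\section{Manifolds with complete K\"ahler ends}

\begin{theorem}\label{main}
Let $M$ be a connected complex manifold of dimension $n$ with a complete hermitian metric $\omega$ which is K\"ahler outside a compact set. Let $(E,h)$ be semipositive outside a compact set and let $\tM\to M$ be a Galois covering with group $\Gamma$. Then for every open set $\Omega\Subset M$,
\begin{equation}\label{localRR}
\liminf_kk^{-n}\int_\Omega\beta_k\geqslant\frac1{n!}\Big(\int_{\Omega\cap M(0)}\theta^n+\int_{M(1)}\theta^n\Big).
\end{equation}
In particular
\[
\liminf_kk^{-n}\dg H^{n,0}_{(2)}(\tM,E^k)\geqslant\frac1{n!}\int_{M(\leqslant1)}\theta^n\in(-\infty,+\infty].
\]
If the last integral is positive, the $L^2$ harmonic $(n,1)$--forms with values in $E^k$ have $\Gamma$--dimension at most $k^n(I^1(M)+o(1))$.
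\end{theorem}

To apply Lemma~\ref{count}(b) we must cut off an $(n,1)$--form, and the difficulty is to control the form where the cut--off function varies. We first do this up to an exponentially small error, which yields almost holomorphic sections. From these we obtain positivity in every small ball of $M$, and this positivity removes the error.

We may assume that $I^0(\Omega)>I^1(M)$. Let $K_0\neq\emptyset$ be a compact set such that $d\omega=0$ and $\theta\geqslant0$ on $X=M\setminus K_0$. Let $K$ be a compact set containing $K_0\cup\Omega$ in its interior. With $\mu_k$ from Lemma~\ref{quasi} put $\lambda_k=\sqrt{k\mu_k}$, so that
\begin{equation}\label{scales}
\lambda_k=o(k),\qquad\mu_k=o(\lambda_k),\qquad k=o(\lambda_k^2).
\end{equation}
In this section $u\in\Dom Q$ is an $(n,1)$--form on $\tM$ with values in $E^k$. We write $u=\omega\wedge v$, where $v$ is an $(n-1,0)$--form, that is, a section of $E^k\otimes F$ with $F=\Lambda^{n-1}T^*M$. Then $|u|=|v|$. We put
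\[
N(u)=Q(u)+k\|u\|_K^2 .
\]
Part (b) of the next lemma uses the twisting technique of Donnelly--Fefferman \cite{DF} and Ohsawa--Takegoshi \cite{OT}.

\begin{lemma}\label{bochner}
There is $C$ such that the following hold for all $k\geqslant1$ and $0<\delta\leqslant1$.

{\rm(a)} $\|\db v\|^2\leqslant CN(u)$ and $\|u\|^2_{A_\delta}\leqslant C(\delta k)^{-1}N(u)$, where $A_\delta=K\cup\{\theta\geqslant\delta\omega\}$.

{\rm(b)} Let $g$ be smooth with $|g|\leqslant A$, where $A\geqslant1$. Let $w\leqslant g$ be $\theta$--psh on $X$ and let $W=\{x\in X:w=g,\ \theta_g\geqslant\delta\omega\}$. Then $\|u\|^2_{W\cup K}\leqslant CA\,\delta^{-1}N(u)$.
\end{lemma}

\begin{proof}
By density we may assume that $u$ is smooth with compact support. Let $G$ be the positive $(n-1,n-1)$--form on $M$ obtained by summing $i^{(n-1)^2}v\wedge\bar v\,e^{-k\phi}$ over the sheets. Thus $\int_R\omega\wedge G=\|u\|_R^2$.

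Suppose first that $u$ is supported over $X$. For a real function $f$ on $X$, the twisted Bochner--Kodaira identity (see \cite[Lecture 3]{Bn}) reads
\begin{equation}\label{twist}
2\pi\int dd^cf\wedge G=\int_{\tM}f\big(|\db v|^2-|\db u|^2-|\db^*u|^2\big)dV+2\pi k\int f\,\theta\wedge G+\mathcal R,
\end{equation}
where the cross term satisfies $|\mathcal R|\leqslant2\|\db^*u\|\big(2\pi\int df\wedge d^cf\wedge G\big)^{1/2}$. By approximation it holds for $f\in W^{1,2}_{\rm loc}$. For $f=1$ it gives
\begin{equation}\label{BK}
\|\db v\|^2+2\pi k\int\theta\wedge G=Q(u).
\end{equation}

Since $\theta\geqslant0$ on $X$, the function $\max(w,-2A)$ is $\theta$--psh. It lies below $g$ and touches $g$ on the same set as $w$. Put $t=(\max(w,-2A)+2A)/3A$. Then $0\leqslant t\leqslant1$, and by Lemma~\ref{contact}
\[
\theta_t\geqslant(3A)^{-1}\delta\,\mathbf 1_W\,\omega .
\]
As $t$ is bounded and $\theta$--psh, it lies in $W^{1,2}_{\rm loc}$, and local regularization gives $dd^ce^t\geqslant\theta_t+dt\wedge d^ct-e\,\theta$. Put $J=2\pi\int dt\wedge d^ct\wedge G$. By \eqref{twist} with $f=e^t$ and by \eqref{BK},
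\[
2\pi\int\theta_t\wedge G+J\leqslant2e\,Q(u)+2e\,Q(u)^{1/2}J^{1/2}\leqslant(2e+e^2)Q(u)+J .
\]
Hence $\|u\|_W^2\leqslant CA\,\delta^{-1}Q(u)$.

For general $u$, choose a smooth function $\zeta$ which vanishes near $K_0$ and equals $1$ outside $K$. Then $Q(\zeta u)$ and $Q((1-\zeta)u)$ are at most $CN(u)$. We apply the above to $\zeta u$ and use $\|u\|_K^2\leqslant N(u)/k$. This gives everything except the bound for $\db((1-\zeta)v)$. That form is supported over $K$, where curvature and torsion are bounded. So the Bochner--Kodaira--Nakano formula for hermitian metrics (see \cite[\S1.4]{MM1}) gives
\[
\|\db((1-\zeta)v)\|^2\leqslant C\big(Q((1-\zeta)u)+k\|u\|_K^2\big)\leqslant CN(u).\qedhere
\]
\end{proof}

\begin{proposition}\label{tail}
Let $K_1\subset M$ be compact and let $a,\ve>0$. For large $k$, off $\ve k^n$ dimensions,
\begin{equation}\label{tailest}
\|u\|^2_{K_1}\leqslant C\lambda_k^{-1}N(u)+Ce^{-ak}\|u\|^2 .
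\end{equation}
\end{proposition}

\begin{proof}
Choose a smooth function $0\leqslant g\leqslant a$ with $g=0$ on $K_1$ and $g=a$ outside a compact set $L$. We estimate $\|v\|_g^2$, which is at least $\|u\|^2_{K_1}$. For $0<\delta<1$ put
\begin{align*}
W_\delta&=\{x\in D_X(g):\theta_g\geqslant\delta\omega,\ g\geqslant\delta\},\\
L_\delta&=\{x\in L:\operatorname{dist}(x,K_0\cup D_X(g))\geqslant\delta\},\\
R_\delta&=L\setminus(A_\delta\cup W_\delta\cup L_\delta).
\end{align*}
The sets $R_\delta$ decrease as $\delta\searrow0$. Since $K_0\cup D_X(g)$ is closed, their intersection lies in $D_X(g)\setminus M(0)$, and at those of its points where $\theta_g>0$ we have $g=0$. But $\theta_g=\theta$ almost everywhere on $\{g=0\}$. Hence $I^0(R_\delta,g)\to0$. Fix $\delta$ with $4nI^0(R_\delta,g)<\ve$.

The set $L_\delta$ is compact in $X\setminus D_X(g)$. By Lemmas~\ref{bochner} and~\ref{growth}(a), for large $k$ every $u$ satisfies
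\begin{gather*}
\|v\|^2_{M\setminus L,g}\leqslant e^{-ak}\|u\|^2,\qquad
\|v\|^2_{A_\delta,g}\leqslant Ck^{-1}N(u),\qquad
\|v\|^2_{W_\delta,g}\leqslant Ce^{-\delta k}N(u),\\
\|v\|^2_{L_\delta,g}\leqslant e^{-\gamma k}\big(\|v\|_g^2+\|\db v\|^2\big)\leqslant e^{-\gamma k}\big(\|v\|^2_g+CN(u)\big).
\end{gather*}
By \eqref{c0} and $g\geqslant0$, off $\ve k^n$ dimensions we also have
\[
\|v\|^2_{R_\delta,g}\leqslant\tfrac12\|v\|_g^2+C\lambda_k^{-1}N(u).
\]
The five sets cover $M$. We add the five inequalities and absorb the multiples of $\|v\|_g^2$.
\end{proof}

\begin{corollary}\label{basic}
Let $a,\ve>0$. For large $k$, off $k^n(I^1(M)+2\ve)$ dimensions,
\begin{equation}\label{basicest}
\lambda_k\|u\|_K^2\leqslant C\big(Q(u)+e^{-ak}\|u\|^2\big).
\end{equation}
\end{corollary}

\begin{proof}
Let $\chi=1$ on $K$, with compact support $K_1$. Lemma~\ref{count}(b) and Proposition~\ref{tail} give
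\[
\lambda_k\|u\|_K^2\leqslant CQ(\chi u)\leqslant C\big(Q(u)+\|u\|^2_{K_1}\big)\leqslant C\big(Q(u)+k\lambda_k^{-1}\|u\|_K^2+e^{-ak}\|u\|^2\big).
\]
By \eqref{scales} the middle term can be absorbed.
\end{proof}

We apply this to the trivial covering, with $2\ve<I^0(\Omega)-I^1(M)$, and use Lemma~\ref{correct} with $\delta=e^{-ak}$ and $\Lambda=\lambda_k/C$. On the resulting space $S'$ we have $\|s-\Pi_\delta s\|=o(1)\|s\|$. Put $V_k=\Pi_\delta S'$ and let $a$ tend to infinity slowly enough with $k$. We obtain $c>0$, numbers $a_k\to\infty$ and, for large $k$, spaces $V_k$ of $(n,0)$--forms on $M$ with
\begin{equation}\label{Vk}
\dim V_k\geqslant ck^n,\qquad\|\db s\|^2\leqslant e^{-a_kk}\|s\|^2,\qquad\|s\|_\Omega^2\geqslant\tfrac12\|s\|^2\qquad(s\in V_k).
\end{equation}

\begin{lemma}\label{balls}
Fix a chart. There is $r_0\in(0,1/2)$ such that each ball $B(x,r)$ with $|x|\leqslant1$ and $r\leqslant r_0$ contains a Borel set $W$ with
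\[
|W|\geqslant r^{1/2}|B(x,r)|,\qquad\|u\|_W^2\leqslant r^{-1}N(u)\quad\text{for all $k$ and all $u$.}
\]
\end{lemma}

\begin{proof}
Take unit vectors $s_k\in V_k$ for infinitely many $k$. Lemma~\ref{growth}(b), applied on $M$ with the weight $0$, attaches to them a $\theta$--psh function $w\leqslant0$. By \eqref{hartogs} and \eqref{Vk}, $\max_{\overline\Omega}w=0$, so Lemma~\ref{lelong} applies to $w$. Since the sequence was arbitrary, there is $C_1\geqslant2$, independent of $x$ and $r\leqslant 1/2$, such that with $A=C_1\log(1/r)$,
\[
\|s\|^2_{B(x,r/2)}\geqslant e^{-(A-1)k}\|s\|^2\qquad(s\in V_k,\ k\text{ large}).
\]

Fix $\chi\in\mathcal C_c^\infty(B(0,1))$ with $0\leqslant\chi\leqslant1$ and $\chi=1$ on $B(0,1/2)$. Let $g(z)=-A\chi((z-x)/r)$, extended by zero, and let $L=\operatorname{supp}g$. For $s\in V_k$ we get
\[
\|s\|^2_{M\setminus L,g}\leqslant\|s\|^2\leqslant e^{-k}\|s\|_g^2,\qquad\|\db s\|^2\leqslant\|\db s\|_g^2\leqslant e^{(A-a_k)k}\|s\|_g^2 .
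\]
Let $R\Subset M$ be an open neighbourhood of $L\cap D_M(g)$. Lemma~\ref{growth}(b), applied to the compact set $L\setminus R$, shows that $\|s\|^2_{R,g}\geqslant(1-o(1))\|s\|^2_g$ uniformly on $V_k$. So for large $k$ no non--zero element of $V_k$ satisfies \eqref{c0}, and Lemma~\ref{count}(a) gives $c\leqslant4I^0(R,g)$. Shrinking $R$ we find
\[
c\leqslant4I^0(L\cap D_M(g),g).
\]
This inequality no longer involves $k$.

Let $W$ be the part of $L\cap D_M(g)$ where $\theta_g\geqslant\omega$. Since $\theta_g\leqslant CAr^{-2}\omega$ on $L$,
\[
c\leqslant C(Ar^{-2})^n|W|+C(Ar^{-2})^{n-1}r^{2n},
\]
with $C$ independent of $x$ and $r$. The last term tends to $0$ with $r$. So for small $r$ we have $|W|\geqslant C^{-1}A^{-n}r^{2n}\geqslant r^{1/2}|B(x,r)|$. Finally, Lemma~\ref{bochner}(b) with $w=P_M(g)$ gives $\|u\|_W^2\leqslant CA\,N(u)\leqslant r^{-1}N(u)$ for small $r$.
\end{proof}

The next proof is a variant of Domar's argument for the $\log\log$ theorem \cite{Do}.

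\begin{proposition}\label{apriori}
For every compact set $L\subset M$ there is $C$ such that $\|u\|_L^2\leqslant e^{C\sqrt k}N(u)$ for all $k\geqslant1$ and all $u$.
\end{proposition}

\begin{proof}
The estimate is clear on $K$. So it suffices to bound $\|u\|_{B(0,1/2)}$ in a chart with $B(0,2)\Subset X$, assuming $N(u)\leqslant1$. By Lemma~\ref{bochner}(a) and \eqref{split}, over $B(0,2)$ we have $v=f+\rho$ with $f$ holomorphic and $\|\rho\|_{B(0,2)}\leqslant C$. The function
\[
w=\log^+\big(|f|_0^2\,e^{-k\phi}\big)
\]
is continuous and non--negative, and its euclidean laplacian is $\geqslant-Ck$.

Let $|x|\leqslant1$ and $r\leqslant\min(r_0,k^{-1/2})$, and take $W\subset B(x,r)$ from Lemma~\ref{balls}. Then $\int_We^w\leqslant C/r$. By Jensen's inequality the mean of $w$ over $W$ is at most $C\log(1/r)$. Moreover $w(x)$ exceeds the mean of $w$ over $B(x,r)$ by at most $Ckr^2\leqslant C$. Therefore
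\begin{equation}\label{domar}
w(x)\leqslant(1-r^{1/2})\sup_{B(x,r)}w+C\log(1/r).
\end{equation}

Choose $x$ with $|x|<1$ at which $(1-|x|)^2w(x)$ attains its maximum over the closed unit ball. Put $d=1-|x|$ and $r=\min(r_0,k^{-1/2},d^2/64)$. Then
\[
\sup_{B(x,r)}w\leqslant(1-r/d)^{-2}w(x)\leqslant(1+4r/d)\,w(x)\leqslant(1+r^{1/2}/2)\,w(x).
\]
Now \eqref{domar} gives $w(x)\leqslant Cr^{-1/2}\log(1/r)\leqslant C/r$. Hence $d^2w(x)\leqslant C\sqrt k$, and by the choice of $x$ we have $w\leqslant C\sqrt k$ on $B(0,1/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that Proposition~\ref{tail} holds without the term $e^{-ak}\|u\|^2$. Take $g$ and $L$ as in its proof, with $a=1$. Let $0\leqslant\chi\leqslant1$ be smooth, equal to $1$ on $L$, with compact support $L'$. For $0<\delta<1$ put $R'_\delta=\{g<\delta\}\setminus A_\delta\subset L$. These sets decrease to a subset of $\{g=0\}\setminus M(0)$, so we can fix $\delta$ with $4nI^0(R'_\delta,g)<\ve$. Lemma~\ref{bochner}(a) and Proposition~\ref{apriori} give
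\begin{align*}
\|\chi v\|^2_{M\setminus R'_\delta,g}&\leqslant\|u\|^2_{A_\delta}+e^{-\delta k}\|u\|^2_{L'}\leqslant Ck^{-1}N(u),\\
\|\db(\chi v)\|_g^2&\leqslant2\|\db v\|^2+Ce^{-k}\|u\|^2_{L'}\leqslant CN(u).
\end{align*}
We apply \eqref{c0} to $\chi v$ and $R'_\delta$. Off $\ve k^n$ dimensions we get $\|u\|^2_{K_1}\leqslant\|\chi v\|_g^2\leqslant C\lambda_k^{-1}N(u)$, as claimed.

The proof of Corollary~\ref{basic} now shows that for large $k$, off $k^n(I^1(M)+2\ve)$ dimensions,
\begin{equation}\label{final}
\lambda_k\|u\|_K^2\leqslant C\,Q(u).
\end{equation}
So Lemma~\ref{correct} applies for \emph{every} $\delta>0$ with $\Lambda=\lambda_k/C$. On the module $S'$ which it provides, $(\mathbf 1_\Omega\Pi_\delta\mathbf 1_\Omega s,s)=\|\Pi_\delta s\|^2\geqslant(1-2C\mu_k/\lambda_k)\|s\|^2$. Hence
\[
\operatorname{Tr}_\Gamma(\mathbf 1_\Omega\Pi_\delta\mathbf 1_\Omega)\geqslant(1-2C\mu_k/\lambda_k)\big(\dg S_k-k^n(I^1(M)+2\ve)\big).
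\]
These traces are finite, because $\Pi_\delta$ has a smooth kernel. As $\delta\searrow0$ with $k$ fixed, they decrease to $\operatorname{Tr}_\Gamma(\mathbf 1_\Omega\Pi_0\mathbf 1_\Omega)=\int_\Omega\beta_k$. Letting $k\to\infty$ and then $\ve\to0$ we get \eqref{localRR}. The global inequality follows when $\Omega$ exhausts $M$.

If $\int_{M(\leqslant1)}\theta^n>0$, our standing assumption $I^0(\Omega)>I^1(M)$ holds for large $\Omega$. A harmonic form which satisfies \eqref{final} has $N(u)=0$, so it vanishes by Proposition~\ref{apriori}. This proves the last assertion.
\end{proof}

\section{The exact asymptotics}

In this section there is no curvature hypothesis and the covering need not be Galois. At a point of $D$ the weight $\phi$ is touched from below by the psh function $\phi+P$, so $\theta\geqslant0$ on $D$.

\begin{theorem}\label{exact}
Let $M$ be a connected complex manifold. Assume that $M\setminus Z$ has a complete K\"ahler metric for some closed analytic set $Z\neq M$. Let $(E,h)$ be any holomorphic line bundle with a smooth metric. Then for every covering $p:\tM\to M$,
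\[
k^{-n}\beta_k\longrightarrow\frac1{n!}\,p^*(\mathbf 1_D\,\theta^n)
\]
almost everywhere and in $L^1_{\rm loc}$. For almost every $x\in M$ the convergence at $y\in p^{-1}(x)$ is uniform in $y$ and in the covering. In particular, for a Galois covering and $\Omega\Subset M$,
\[
\lim_kk^{-n}\int_\Omega\beta_k=\frac1{n!}\int_{\Omega\cap D}\theta^n,\qquad
\liminf_kk^{-n}\dg H^{n,0}_{(2)}(\tM,E^k)\geqslant\frac1{n!}\int_D\theta^n .
\]
\end{theorem}

In the projective case \cite{Be2} one has a strictly positive singular metric on $E$ as soon as $E$ is big, and one has regularity of $P$. Neither is available here. Instead we show that at almost every point of $D\cap M(0)$ the function $\phi+P$ has a strictly psh local support. The device is a pluripotential version of Alexandrov's sliding paraboloids.

For bounded psh functions we write $\MA(\psi)=(dd^c\psi)^n$. We use the following standard facts (see \cite{BT1}, \cite{BT2}, \cite{GZ}).
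\begin{itemize}
\item[(i)] If $\psi$ is the largest psh minorant of a bounded continuous function $g$, then $\MA(\psi)=0$ on $\{\psi<g\}$.
\item[(ii)] If $\psi\leqslant\psi'$, then $\mathbf 1_{\{\psi=\psi'\}}\MA(\psi)\leqslant\MA(\psi')$.
\item[(iii)] $\MA(\max(\psi,\psi'))=\MA(\psi)$ on $\{\psi>\psi'\}$.
\item[(iv)] $\psi'\MA(\psi_j)\to\psi'\MA(\psi)$ weakly if $\psi_j$ decreases, or converges uniformly, to $\psi$.
\item[(v)] $\MA(\psi)$ dominates the $n$--th power of the absolutely continuous part of $dd^c\psi$. (This follows from convolution, (iv) and Fatou's lemma.)
\end{itemize}

\begin{lemma}\label{support}
Assume $P\not\equiv-\infty$. In a chart contained in $M(0)$ put $B=B(0,1)$, $B'=B(0,1/2)$ and $\varphi=\phi+P$. For $c=1/2,1/3,\dots$ there are functions $\sigma_c$ on $B$ such that $\sigma_c-c|z|^2$ is psh, $\varphi-c\leqslant\sigma_c\leqslant\varphi$, and almost every point of $D\cap B'$ lies in $D_*=\bigcup_c\{\sigma_c=\phi\}$.
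\end{lemma}

\begin{proof}
The function equal to $\phi$ on $\overline{B'}$ and to $\varphi$ on $\overline B\setminus\overline{B'}$ is upper semicontinuous. Let $g_j\leqslant\phi$ be continuous functions on $\overline B$ decreasing to it. Let $\psi_{c,j}$ be the largest psh minorant of $g_j-c|z|^2$ on $B$. These functions decrease to a psh function $\psi_c\geqslant\varphi-c$. Put $\sigma_c=\psi_c+c|z|^2$.

The function $\max(\sigma_c,\varphi)-\phi$ is $\leqslant0$ and equals $P$ outside $\overline{B'}$. So it extends to a $\theta$--psh function $\leqslant 0$ on $M$, and the maximality of $P$ gives $\sigma_c\leqslant\varphi$.

Let $D_{c,j}=\{\psi_{c,j}+c|z|^2=\phi\}$. On $B'$, facts (i) and (ii) give
\[
\MA(\psi_{c,j})\leqslant\mathbf 1_{D_{c,j}}\MA(\psi_{c,j}+c|z|^2)\leqslant\mathbf 1_{D_{c,j}}\theta^n .
\]
Write $\widehat\psi=\max(\psi,\phi-2)$ and $\xi=\max(P+1,0)$. The function $\xi$ is a difference of bounded psh functions, $0\leqslant\xi\leqslant1$, and $\psi_{c,j}>\phi-2$ where $\xi>0$. By (iii), $\xi\MA(\widehat\psi_{c,j})\leqslant\mathbf 1_{D_{c,j}}\theta^n$ on $B'$.

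The sets $D_{c,j}$ decrease to $\{\sigma_c=\phi\}$. So (iv) gives $\xi\MA(\widehat\psi_c)\leqslant\mathbf 1_{D_*}\theta^n$ on $B'$. As $c\to0$ the functions $\widehat\psi_c$ tend uniformly to $\widehat\varphi$. By (iv), (v) and Lemma~\ref{contact},
\[
\mathbf 1_D\,\theta^n\leqslant\xi\MA(\widehat\varphi)\leqslant\mathbf 1_{D_*}\theta^n\quad\text{on }B'.\qedhere
\]
\end{proof}

We need two further results. The first is the following case of Demailly's $L^2$ estimate \cite[Th\'eor\`eme 5.1]{De1}. On a manifold which admits a complete K\"ahler metric, let $e^{-\Phi}$ be a singular metric with psh weights on a line bundle, and let $\Theta$ be the absolutely continuous part of $i\partial\db\Phi$. Let $\alpha\wedge s$ be $\db$--closed with $L^2_{\rm loc}$ coefficients, where $s$ is a bundle--valued $(n,0)$--form and $\alpha$ is a $(0,1)$--form with $i\bar\alpha\wedge\alpha\leqslant H\Theta$ almost everywhere. Then $\alpha\wedge s=\db\rho$ with
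\begin{equation}\label{L2}
\int|\rho|^2e^{-\Phi}\leqslant\int H|s|^2e^{-\Phi},
\end{equation}
provided that the right side is finite. The second is due to Demailly and Koll\'ar \cite[Theorem 0.2]{DK}: if psh functions $\psi_k$ converge in $L^1_{\rm loc}$ to a smooth function $\psi$, then $e^{-\psi_k}\to e^{-\psi}$ in $L^1_{\rm loc}$.

\begin{proof}[Proof of Theorem~\ref{exact}]
Recall that $\beta_k(y)$ is the maximum of $|s(y)|^2dV$ over holomorphic forms of norm $1$. Let $x=p(y)$.

\emph{Step 1. The upper bound.} The value $\beta_k(y)$ is at most the value at $x$ of the Bergman measure of a coordinate ball containing $x$. By Proposition~\ref{local}, $k^{-n}\beta_k$ is therefore locally bounded and its upper limit is at most $\mathbf 1_{M(0)}\theta^n/n!$, uniformly in $y$ and in the covering. If $x\notin D$, we apply Lemma~\ref{growth}(b) with $g=0$ and $\ve_k=0$ to a compact neighbourhood of $x$. The mean value inequality, on a ball where $\phi$ oscillates by less than $\gamma/2$, then shows that $\beta_k(y)$ is exponentially small, with the same uniformity.

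\emph{Step 2. Construction of a section.} It remains to prove the lower bound at almost every $x\in(D\cap M(0))\setminus Z$. By Lemma~\ref{support} we may assume that $x\in\{\sigma_c=\phi\}$ is a point of density of this set, and hence also of $\{\varphi=\phi\}$. We translate the coordinates so that $x=0$, and change the frame so that $\phi=\phi_0+O(|z|^3)$ with $\phi_0$ a positive definite hermitian form. Choose $0<b\leqslant c$ such that $\phi_0-b|z|^2$ is positive definite. Then $\psi=\sigma_c-b|z|^2$ is psh. For a constant $T\geqslant2$ put
\[
t=k(\psi-\varphi)+T\leqslant T-kb|z|^2 .
\]
For each $k$ this function is defined almost everywhere near $0$, is bounded, and lies in $W^{1,1}_{\rm loc}$.

Let $m$ be a smooth function with $m=0$ on $(-\infty,0]$, $m'=1$ on $[1,\infty)$ and $0\leqslant m''\leqslant2$. On the sheet through $y$ put
\[
\Phi=k\varphi+m(t),\qquad s_0=m'(t)\,dz_1\wedge\dots\wedge dz_n .
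\]
Outside the ball $\{kb|z|^2\leqslant T\}$ we have $\Phi=k\varphi$ and $s_0=0$. So for large $k$ we can extend $\Phi$ by $k(\phi+P)$ to a singular metric on $E^k$ over $\tM$, and $s_0$ by zero.

The function $(a_1,a_2)\mapsto a_1+m(a_2-a_1)$ is convex and non--decreasing in each variable. Hence $\Phi$ is psh, and
\[
i\partial\db\Phi\geqslant m''(t)\,i\partial t\wedge\db t .
\]
Indeed, both statements are clear for the convolutions of $\varphi$ and $\psi$, and the inequality passes to the decreasing limit by Fatou's lemma. In particular $\alpha=m''(t)\db t$ is square integrable and $i\bar\alpha\wedge\alpha\leqslant m''(t)\Theta$.

The manifold $\tM\setminus p^{-1}Z$ is complete K\"ahler, so we can solve $\db\rho=\db s_0$ there with \eqref{L2}. Let $d\tau=i^{n^2}dz\wedge d\bar z$ be the coordinate volume form. Since $k\varphi\leqslant\Phi\leqslant k\phi+T$ and $T-k\varphi=t-k\psi$,
\begin{equation}\label{rho}
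\|\rho\|^2\leqslant e^T\int m''(t)e^{-k\varphi}d\tau\leqslant2e\int_{\{0<t<1\}}e^{-k\psi}d\tau .
\end{equation}
The form $s=s_0-\rho$ is holomorphic and square integrable, so it extends across $p^{-1}Z$.

\emph{Step 3. Rescaling.} Put $z=\zeta/\sqrt k$. By Lemma~\ref{contact} we have, in $L^1_{\rm loc}(\C^n)$,
\[
k\varphi\to\phi_0(\zeta),\qquad k\psi\to\phi_0(\zeta)-b|\zeta|^2,\qquad t\to T-b|\zeta|^2 .
\]
Moreover $\{t>0\}\subset\{b|\zeta|^2<T\}$. By \eqref{rho} and the theorem of Demailly and Koll\'ar,
\[
\limsup_kk^n\|\rho\|^2\leqslant\ve_T^2:=2e\int_{\{b|\zeta|^2\geqslant T-1\}}e^{-\phi_0+b|\zeta|^2}d\tau ,
\]
and $\ve_T\to0$ as $T\to\infty$. Also $\limsup k^n\|s_0\|^2\leqslant\int_{\C^n}e^{-\phi_0}d\tau$.

The coefficient of $s$ at $y$ is its mean over $\{|\zeta|<1\}$. On this ball the mean of $m'(t)$ tends to $1$, and the mean of the coefficient of $\rho$ is at most $Ck^{n/2}\|\rho\|$ in modulus. Letting $k\to\infty$ and then $T\to\infty$ we get
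\[
\liminf_kk^{-n}\beta_k(y)\geqslant\Big(\int_{\C^n}e^{-\phi_0}d\tau\Big)^{-1}d\tau=\frac{\theta^n(x)}{n!}.
\]
None of these estimates depends on $y$ or on the covering. The remaining assertions follow by dominated convergence and by exhausting $M$.
\end{proof}

Comparing Theorems~\ref{main} and~\ref{exact} shows that the new bound is never weaker than the Morse integral.

\begin{corollary}\label{compare}
Under the hypotheses of both theorems, $\int_{M(0)\setminus D}\theta^n\leqslant\int_{M(1)}|\theta^n|$. In particular $\int_D\theta^n\geqslant\int_{M(\leqslant1)}\theta^n$.
\end{corollary}

\section{Further remarks}

\begin{remark}
Theorem~\ref{main} applies to every bundle which is semipositive outside a compact set on the following manifolds.

(a) Weakly $1$--complete manifolds with a hermitian metric $\omega$ which is K\"ahler outside a compact set. If $\rho\geqslant0$ is a smooth psh exhaustion, then $\omega+dd^c\rho^2$ is complete.

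(b) Complements $M=\overline M\setminus Z$, where $Z$ is an analytic subset of a compact manifold $\overline M$ with a hermitian metric $\omega$ which is K\"ahler near $Z$. Let $\rho\leqslant-1$ be quasi--psh, smooth on $M$, with logarithmic poles along $Z$. Then $C\omega-dd^c\log(-\rho)$ is complete for large $C$. Neither $E$ nor $h$ is required to extend across $Z$. In Takayama's theorem \cite{Ta} and in \cite[Proposition 4.1]{TCM} the curvature is strictly positive near $Z$.
\end{remark}

\begin{remark}
Semipositivity near infinity cannot be omitted, even if $M$ is complete K\"ahler and $M(1)$ is empty. Let $M=\mathbb P^1\times\{|w|<r\}$ and let $E$ be the pull--back of $\mathcal O(-1)$. Choose a metric $e^{-\phi_1}$ on $\mathcal O(-1)$ with positive curvature on a coordinate disc $U$, and a non--zero real function $b\in\mathcal C^\infty_c(U)$. Put $\phi=\phi_1(z)+b(z)^2|w|^2$. The determinant of the complex Hessian of $\phi$ is
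\[
b^2\big((\phi_1)_{z\bar z}+O(|w|^2)\big).
\]
So for small $r$ we have $M(0)=\{b\neq0\}$ and $M(1)=\emptyset$, and the Morse integral is positive. But $K_M\otimes E^k$ has negative degree on each $\mathbb P^1\times\{w\}$, so it has no non--zero section.
\end{remark}

\begin{remark}
The K\"ahler condition near infinity cannot be replaced by bounded torsion, even if $\theta>0$ everywhere. Let $n\geqslant2$ and $E=\mathcal O(1)$ on $\mathbb P^n\supset\C^n$. Let $\Sigma$ be the union of $\Sigma_1=\{|z|\leqslant1\}$, of $\Sigma_2=\mathbb P^n\setminus\{|z|<3\}$ and of the real segment $\ell=[1,3]\times\{0\}$. Choose a smooth weight on $\C^n$ equal to $2|z|^2$ near $\Sigma_1$ and to $\log(1+|z|^2)$ near $\Sigma_2$. Add to it $C\chi|\operatorname{Im}z|^2$, where $\chi\geqslant0$ is smooth, vanishes near $\Sigma_1\cup\Sigma_2$, and equals $1$ at the points of $\ell$ where the curvature is not positive. For large $C$ the new curvature $\theta$ is positive on $\Sigma$, hence on a smoothly bounded connected neighbourhood $M$ of $\Sigma$.

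If $\rho$ is a defining function of $M$, the metric $\rho^{-2}\omega_{FS}$ is complete and has bounded torsion. We have $\int_M\theta^n\geqslant2^n$. On the other hand, sections over $M$ are determined by their restrictions to a neighbourhood of $\Sigma_2$, and these extend to $\mathbb P^n$ by Hartogs' theorem. So $\dim H^0(M,K_M\otimes E^k)\leqslant k^n/n!$, and $(*)$ fails.
\end{remark}

\section{Meromorphic functions and a weak Lefschetz theorem}

In this section $M$ and $E$ are as in Theorem~\ref{main} and $\int_{M(\leqslant1)}\theta^n>0$. The last condition holds, for instance, if $\theta\geqslant0$ everywhere and $\theta>0$ at one point. For hyperconcave $M$, compare \cite[Corollary 3.2 and Theorem 6.1]{TCM}.

\begin{corollary}
For large $k$ the meromorphic map defined by $H^{n,0}_{(2)}(M,E^k)$ has generic rank $n$. In particular $M$ carries $n$ algebraically independent meromorphic functions.
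\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{main} take the trivial covering, and let $S''\subset S_k$ be a limit of the spaces $S'$ along a sequence $\delta\to0$. Then $V_k=\Pi_0S''$ consists of holomorphic forms and satisfies \eqref{Vk}.

We now use Siegel's argument. Fix a chart. If a unit vector of $V_k$ vanishes to order $\geqslant\nu k$ at a point of $B(0,1/4)$, the Schwarz lemma bounds it by $e^{Ck}2^{-\nu k}$ on that ball. By Lemmas~\ref{growth}(b) and~\ref{lelong} this is impossible for a fixed large $\nu$ and all large $k$. Choose a point of $B(0,1/4)$ where the map defined by $V_k$ is holomorphic and has its maximal rank $\varrho$. Near this point the elements of $V_k$ are products of one fixed section with functions of $\varrho$ coordinates. Hence $ck^n\leqslant\dim V_k\leqslant(\nu k+1)^\varrho$, and $\varrho=n$ for large $k$.
\end{proof}

\begin{theorem}
Let $Y\subset M$ be a connected compact analytic subset. Assume that for every $k$ the sections of $K_M\otimes E^k$ on the formal completion of $M$ along $Y$ form a finite dimensional space. Let $H$ be the image of $\pi_1(Y)$ in $\pi_1(M)$. If $H$ is normal, or if $M$ satisfies the hypothesis of Theorem~\ref{exact}, then $H$ has finite index.
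\end{theorem}

\begin{proof}
The argument is that of Napier and Ramachandran \cite{NR}. Let $\tM$ be the covering which corresponds to $H$. A small connected neighbourhood of $Y$ lifts to $\tM$. By the identity theorem, $H^{n,0}_{(2)}(\tM,E^k)$ embeds in the space of formal sections. So its dimension $\int_{\tM}\beta_k$ is finite.

On the other hand, for some $k$ there is a coordinate ball in $M$ such that the masses of $\beta_k$ on the sheets over it have a positive lower bound. If $H$ is normal, this follows from Theorem~\ref{main} and the invariance of $\beta_k$. In the other case it follows from Corollary~\ref{compare} and the uniformity in Theorem~\ref{exact}. So the number of sheets is finite.
\end{proof}

\end{document}
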